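# Joshi–Malafarina–Narayan singularity and the gap in the magnetic response of horizonless objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The way a compact object distorts an applied magnetic field carries information about its interior. A Schwarzschild black hole in a uniform test field acquires no dipole moment. We show that static spherical horizonless objects with a Schwarzschild exterior, made of matter that does not couple to the field, cannot approach this behavior under standard energy conditions. We first obtain the field of the JMN-1 singularity with no surface current, and find its polarizability in closed form. We then prove a sharp comparison in which JMN-1 is the least diamagnetic object, in every multipole. In particular, an object of mass $M$ that obeys the weak energy condition and has no light ring has dipole polarizability $\chi<-12M^3/(4\sqrt6+9\ln3)$, and the constant is optimal. The dominant energy condition alone gives $\chi<-M^3/26$, even with light rings, negative pressures, thin shells or a central singularity. We also extend the master equation for the field to arbitrary field strength in axial symmetry.

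## I. Introduction

Horizon-scale imaging and polarimetry have brought magnetic fields into tests of the nature of compact objects. These observations are usually modeled with black holes, but several horizonless objects cast similar shadows. It is therefore natural to ask how closely such an object can imitate the response of a black hole to a magnetic field.

The black hole case goes back to Wald [1], who built a uniform test field from the axial Killing vector. His solution contains no induced dipole, and all static electromagnetic susceptibilities of the Schwarzschild black hole vanish [2].

Among the alternatives, the JMN-1 singularity arises as an equilibrium state of gravitational collapse with tangential pressure [3]. Azreg-Aïnou, Acharya and Joshi [4], using the ansatz of [5], derived a master equation for test magnetic fields in spherical spacetimes and solved it inside JMN-1. They joined this solution to Wald's field and found a surface current, which they expected for other interior solutions too. Recently, Dalui and De Felice [6] computed a current-free field numerically for one family of regular objects without light rings. They noted that Wald's potential fails there and that a dipole is induced.

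The corresponding electric response appears in the self-force on a static charge [7], and has been evaluated for constant-density stars, polytropes and gravastars [8–11]. For gravitational tides, a gap between black holes and exotic objects has been argued from causality [12]. There are also bounds for passive bodies, which shrink to zero as the surface approaches the horizon [13]. We know of no earlier bound that separates the electromagnetic response from the black hole value using only the mass and an energy condition.

Here we prove such bounds. Write the induced dipole moment as $\chi B$, in Gaussian units with $G=c=1$. For the objects defined in Sec. II,

$$
\chi<-\frac{12M^3}{4\sqrt6+9\ln3}\approx-0.61M^3\qquad\text{(weak energy condition, no light ring)},\tag{1}
$$

$$
\chi<-\frac{M^3}{26}\qquad\text{(dominant energy condition)}.\tag{2}
$$

The constant in (1) is the polarizability of JMN-1 with boundary radius $3M$, and cannot be improved.

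Section II describes the geometries. Section III defines the polarizabilities and gives the current-free JMN-1 field. The comparison with JMN-1 is proved in Sec. IV and applied in Sec. V. Section VI treats strong fields, and Sec. VII collects the conclusions.

## II. JMN-1 singularity and other interior solutions

By an *object* we mean a metric

$$
ds^2=-N^2dt^2+\frac{dr^2}{h^2}+r^2d\Omega^2,\qquad h^2=1-\frac{2m(r)}{r},\qquad 0<r<\infty,\tag{3}
$$

with $N>0$ and $0<h\le1$, which is Schwarzschild with mass $M>0$ beyond some radius. The functions are piecewise smooth and $N$ is continuous. The center may be singular, since $h\le1$ only excludes negative mass. The matter is uncharged, carries no current, and has the permeability of vacuum.

Let $\rho$, $p_r$ and $p_t$ be the density and the radial and tangential pressures. The weak energy condition (WEC) is $\rho\ge0$, $\rho+p_r\ge0$, $\rho+p_t\ge0$. The dominant energy condition (DEC) is $|p_r|,|p_t|\le\rho$. We allow finitely many thin shells, with surface density $\sigma$ and pressure $P$. Any condition on $(\rho,p_r,p_t)$ is also imposed on $(\sigma,0,P)$.

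Maxwell's equations are conformally invariant, so we introduce

$$
dz=\frac{dr}{rh},\qquad \lambda=\frac Nr,\qquad w=-\frac{\dot\lambda}{\lambda}=h\Big(1-\frac{rN'}{N}\Big).\tag{4}
$$

A dot denotes $d/dz$. The metric becomes $r^2(-\lambda^2dt^2+dz^2+d\Omega^2)$. Because $h\le1$, the coordinate $z$ covers the whole real line. Light rings are the zeros of $w$.

With $(a,y,q)=8\pi r^2(\rho,p_r,p_t)$, the Einstein equations are (see the Appendix)

$$
\dot h=\tfrac12(1-h^2-a),\qquad y=3h^2-2hw-1,\qquad \dot w=1-2hw+w^2-a-q.\tag{5}
$$

Crossing a shell outward, the junction conditions give

$$
\Delta h=-4\pi r\sigma,\qquad \Delta w=-8\pi r(\sigma+P).\tag{6}
$$

Define $W(h)=(3h^2-1)/(2h)$, so that $y=2h[W(h)-w]$. This function increases from $-\infty$ to $1$ on $(0,1]$, and we call its inverse $\eta$. In vacuum $w=W(h)$ and $\dot w=F(w)$, where

$$
F(w)=1-2w\,\eta(w)+w^2,\qquad F(W(h))=\tfrac12(1-h^2)\,W'(h).\tag{7}
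$$

Thus $F>0$ for $w<1$. Since $W(h)\le h$, we also have $F\le1$ for $0\le w\le1$.

The JMN-1 spacetime [3], with $0<M_0<1$ and $r_b=2M/M_0$, has for $r<r_b$

$$
N^2=(1-M_0)\Big(\frac r{r_b}\Big)^{\frac{M_0}{1-M_0}},\qquad h=h_0=\sqrt{1-M_0},\qquad w=w_0=\frac{2-3M_0}{2\sqrt{1-M_0}}.\tag{8}
$$

Its matter has $a=M_0$, $y=0$ and $q=M_0^2/[4(1-M_0)]$. It obeys the WEC for all $M_0$ and the DEC for $M_0\le4/5$. Every $w_0<1$ corresponds to exactly one $M_0$.

## III. General considerations

Consider the multipole $A_\varphi\propto-\psi(r)\sin\theta\,\partial_\theta P_n(\cos\theta)$, with $n\ge1$ and $L=n(n+1)$. In our variables the master equation of [4] reads

$$
\frac{d}{dz}(\lambda\dot\psi)=L\lambda\psi.\tag{9}
$$

There is no surface current when $\psi$ and $\dot\psi$ are continuous. At the center we require that the field energy, which is proportional to $\int\lambda(\dot\psi^2+L\psi^2)\,dz$, be finite. Such a solution exists: minimize the energy on $z\le z_1$ with $\psi(z_1)=1$.

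The quantity $\Pi=\lambda\psi\dot\psi$ satisfies

$$
\dot\Pi=\lambda(\dot\psi^2+L\psi^2)\ge2\sqrt L\,|\Pi|.
$$

It is therefore monotone and integrable near $z=-\infty$, so it tends to zero there and is positive afterwards. Hence a nonzero finite-energy solution has no zeros, and is unique up to a factor. We take $\psi>0$, so that $\dot\psi>0$. The logarithmic derivative $u=\dot\psi/\psi$ is continuous and obeys

$$
\dot u=L+wu-u^2,\qquad 0<u<\infty.\tag{10}
$$

In the exterior, with $x=2M/r$, Eq. (9) has the solutions

$$
\psi^+=r^{n+1}\,{}_2F_1(1-n,-n-1;-2n;x),\qquad \psi^-=r^{-n}\,{}_2F_1(n,n+2;2n+2;x).
$$

The first is a polynomial in $r$ and is the black hole solution. Since $\psi$ is positive and increasing, we can normalize it so that

$$
\psi=\psi^++2\chi_n\psi^-.\tag{11}
$$

This defines the polarizabilities $\chi_n$, which vanish for the black hole. By electric–magnetic duality, the same numbers describe the electric response.

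For two normalized solutions with the same $M$, the constant Wronskian gives

$$
\lambda\,\psi\,\psi_*\,(u-u_*)=-2(2n+1)(\chi_n-\chi_{n*})\tag{12}
$$

in the common exterior. A larger $u$ therefore means a more negative polarizability.

For $n=1$ we write $\chi=\chi_1$ and $\psi=r^2f$. Then $A_\varphi=\frac12Br^2f\sin^2\theta$, and

$$
B_{\hat r}=Bf\cos\theta,\qquad B_{\hat\theta}=-\tfrac12Buf\sin\theta.\tag{13}
$$

Outside the matter,

$$
f=1+\frac{2\chi\,g(x)}{r^3},\qquad g(x)=-\frac3{x^3}\Big[\ln(1-x)+x+\frac{x^2}2\Big].\tag{14}
$$

The second term of $f$ is the Schwarzschild dipole field [14], with moment $\chi B$. Put $\alpha=rf'/f=u/h-2$. Using $(g/r^3)'=-3/[r^4(1-x)]$, we find at any exterior radius

$$
\chi=-\frac{r^3}{2}\,\frac{(1-x)\alpha}{3+(1-x)\alpha\,g(x)}.\tag{15}
$$

### A. Application: Current-free magnetic field in JMN-1

Inside JMN-1 the coefficient $w$ is constant, and the finite-energy solution is

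$$
u=u_0=\tfrac12\Big(w_0+\sqrt{w_0^2+4L}\Big),\qquad \psi\propto r^{u_0/h_0}.\tag{16}
$$

Continuity of $u$ at $r_b$ gives

$$
\chi_n^{\rm JMN}=-\frac12\,\frac{\dot\psi^+-u_0\psi^+}{\dot\psi^--u_0\psi^-}\bigg|_{r=r_b}.\tag{17}
$$

All these numbers are negative. To see this, note that $\psi^+(2M)>0$ by the Chu–Vandermonde formula. The black hole function $u_H=\dot\psi^+/\psi^+$ thus vanishes at the horizon, and it is positive outside because $\Pi$ increases. By (10),

$$
\frac{d}{dz}(u_0-u_H)=(w_0-w)u_H-(u_0+u_H-w_0)(u_0-u_H).
$$

In Schwarzschild spacetime $w<w_0$ for $r<r_b$, so the first term on the right is positive there. Hence $u_H<u_0$ at $r_b$, and (12) gives $\chi_n^{\rm JMN}<0$.

For the dipole, the interior value of $\alpha$ is the exponent found in [4],

$$
\alpha=\frac{5M_0-6+\sqrt{36-44M_0+9M_0^2}}{4(1-M_0)}.
$$

The complete field is given by (13) and (14), with

$$
f=f_b\Big(\frac r{r_b}\Big)^{\alpha}\ \ (r\le r_b),\qquad f_b=\frac3{3+(1-M_0)\alpha\,g(M_0)},\qquad \chi^{\rm JMN}=-\frac{r_b^3}{6}(1-M_0)\,\alpha f_b.\tag{18}
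$$

Both components of the field are continuous at $r_b$. The surface current of [4] is the current needed to cancel this induced dipole. For $M_0=2/3$ we have $\alpha=\sqrt6-2$ and $g=\frac{81}8\ln3-9$, so

$$
\chi^{\rm JMN}\big|_{M_0=2/3}=-\frac{12M^3}{4\sqrt6+9\ln3}.\tag{19}
$$

## IV. Comparison of the magnetic response in different geometries

Throughout this section, the object obeys the WEC and $w\ge w_0$ everywhere for some constant $w_0$. Necessarily $w_0<1$. Let $M_0$ and $u_0$ be given by (8) and (16). Differential inequalities are meant almost everywhere.

Neither $w$ nor $h$ alone is suitable for the comparison, because $p_r$ can have either sign. We use instead

$$
s=\max\{w_0,\ \min\{w,W(h)\}\}.\tag{20}
$$

This variable lies in $[w_0,1]$, satisfies $s\le w$, and equals $w$ in the exterior. By (6), it can only jump downward.

Where $p_r\le0$, either $s=w_0$ and $\dot s=0$, or $s=W(h)$. In the latter case (5) and (7) give

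$$
\dot s=F(s)-\tfrac12W'(h)\,a\le F(s).\tag{21}
$$

Where $p_r>0$, we have $s=w$ and $h>\eta=\eta(w)$, and

$$
\dot s=F(s)-2w(h-\eta)-(a+q).\tag{22}
$$

If $w\ge0$, this is again at most $F(s)$. If $w<0$, we use

$$
y=(h-\eta)(3h+3\eta-2w)\ge-2w(h-\eta)
$$

to get $\dot s\le F(s)+y-a-q$. Thus $\dot s\le F(s)$ everywhere, provided that

$$
\rho+p_t\ge p_r\quad\text{wherever }w<0.\tag{23}
$$

We next turn a bound on $\dot s$ into a bound on $u$, in a form that does not require (23). Let $U$ be a nondecreasing Lipschitz function on $[w_0,1]$, with $U(w_0)=u_0$ and $U(1)=n+1$, that solves

$$
\Phi(s)\,U'(s)=L+sU-U^2,\qquad\text{where }\Phi\ge F,\ \text{ and }\Phi=F\text{ for }s\ge0.\tag{24}
$$

We claim that

$$
\text{if }\ \dot s\le\Phi(s)\ \text{ wherever }\ u<U(s),\quad\text{then }\ u\ge U(s)\ \text{ everywhere.}\tag{25}
$$

First, $U(s)-s$ is positive at both endpoints and for $s\le0$. At a zero with $0<s<1$ we would have $U'=L/F\ge2$, so $U-s$ cannot reach zero from above. By compactness, $U-s\ge\delta$ for some $\delta>0$.

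Now let $D=U(s)-u$, which can only jump downward. Wherever $\dot s\le\Phi(s)$, we have $dU(s)/dz\le L+sU-U^2$. This includes the sets $s=w_0$ and $s=1$, where both sides vanish. Subtracting (10),

$$
\dot D\le-(U+u-s)D-(w-s)u.\tag{26}
$$

If $D(z_1)>0$, it follows that $D(z)\ge D(z_1)e^{\delta(z_1-z)}$ for all $z<z_1$. This contradicts $D<U\le n+1$, and proves (25). No regularity of the center was used.

We apply (25) with $\Phi=F$, taking for $U$ the exterior value of $u$ in JMN-1, regarded as a function of $w$. In that exterior,

$$
\ddot u=\dot w\,u+(w-2u)\dot u,\qquad \dot w>0,\qquad \dot u(r_b)=0.\tag{27}
$$

So $u$ increases strictly from $u_0$ to $n+1$. Both $u$ and $w$ are analytic in $x$ up to $x=0$, with $dw/dx\ne0$, and hence $U$ is Lipschitz. Equations (25) and (12) now give the main result.

*If an object of mass $M$ obeys the WEC, $w\ge w_0$ and (23), then*

$$
\boxed{\ \chi_n\le\chi_n^{\rm JMN}<0\quad\text{for every }n\ge1,\ }\tag{28}
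$$

*where the JMN-1 spacetime has the same mass and the interior value $w_0$. Equality for one $n$ holds if and only if the object has the same function $\lambda(z)$ as JMN-1, up to a shift of $z$. It is then conformal to JMN-1, and equality holds for all $n$.*

It remains to check the equality case. Under (23), the inequality (26) holds everywhere, so a negative value of $D$ would persist at all larger $z$. Equality in (28) means $D=0$ in the exterior, and therefore $D\equiv0$. Then (26) forces $w=s$ and $u=U(w)$.

Since $U'>0$ on $(w_0,1)$, the function $w$ is continuous. By (10) and (24), it obeys $\dot w=F(w)>0$ wherever $w_0<w<1$. Moving inward, $w$ therefore follows its Schwarzschild values until it reaches $w_0$, and then stays there. This is the JMN-1 profile. The converse holds because (9) involves only $\lambda$.

The bound (28) is also optimal among objects with a regular center. Replace the region $r<\epsilon$ of JMN-1 by a Florides core [15], with $h^2=1-M_0r^2/\epsilon^2$ and $p_r=0$. For $p_r=0$, Eq. (5) gives

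$$
p_t=\frac{1-h^2}{4h^2}\,\rho,\tag{29}
$$

so the energy conditions and $w\ge w_0$ are preserved. By scaling, $u(\epsilon)$ does not depend on $\epsilon$. Since $u_0$ attracts all positive solutions of (10) when $w=w_0$, we get $u(r_b)\to u_0$ as $\epsilon\to0$.

## V. Application: Energy conditions and the gap

### A. Bounds on all multipoles

Suppose that the WEC holds and there is no light ring. Since $w$ is positive at large $r$ and only jumps downward, it is positive everywhere. We take $w_0=0$, that is $M_0=2/3$, and condition (23) is empty. Equality is excluded because $w$ never vanishes. With (19), this proves (1). JMN-1 spacetimes with $M_0$ slightly below $2/3$, with or without a small regular core, show that the constant is optimal.

With light rings, we need a lower bound on $w$. From (5),

$$
\frac d{dz}(w-4h)=(w-h)^2+h^2-1+(a-q),
$$

$$
\frac d{dz}(w-3h)=\tfrac14(w-3h)^2+\tfrac34(w-h)^2-1+\tfrac12(a-y-2q).
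$$

Note that $(w-h)^2+h^2\ge(w-4h)^2/10$. A function on the whole line that obeys $\dot\zeta\ge\zeta^2/c^2-1$, and only jumps upward, satisfies $\zeta\ge-c$. Otherwise it would reach $-\infty$ at a finite smaller $z$. Using (6) at the shells, we obtain

$$
p_t\le\rho\ \Rightarrow\ w\ge4h-\sqrt{10},\qquad\qquad p_r+2p_t\le\rho\ \Rightarrow\ w\ge3h-2.\tag{30}
$$

For regular centers and nonnegative pressures, these inequalities are due to Karageorgis and Stalker [16, Theorem 4.1]. The second implies Andréasson's bound $2m/r\le8/9$ [17]. The argument above removes both restrictions from (30).

The following three classes satisfy (23), so (28) applies to them.

- **Collisionless matter** has $p_r,p_t\ge0$ and $p_r+2p_t\le\rho$. Then $W(h)\ge w\ge3h-2$ gives $h\ge1/3$ and $w\ge-1$. We may take $M_0=8/9$.
- **For $0\le p_r,p_t\le\rho$**, the relation $W(h)\ge w\ge4h-\sqrt{10}$ gives $h\ge h_0=(\sqrt{10}-\sqrt5)/5$ and $w\ge W(h_0)$. We may take $M_0=(2+2\sqrt2)/5$.
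- **For $p_r=0$, with the DEC and no shells**, Eq. (29) gives $h^2\ge1/5$ in the matter. A point with $h^2<1/5$ would lie in a vacuum region in which $h$ decreases inward to zero, which is excluded. We may take $M_0=4/5$, and JMN-1 attains the bound.

### B. The dominant energy condition alone

The DEC does not imply (23), so we need a different function $U$. We take $n=1$ and, by (30), $w_0=-\sqrt{10}$. Then $u_0^2=7-3\sqrt5$.

Equations (5) and (10) give

$$
J=rN\psi\,(u-2h),\qquad \dot J=rN\psi\,(a-y)\ge0,\tag{31}
$$

and $J$ jumps upward at shells. The ratio $N/h$ is nondecreasing, since its logarithmic derivative is $(a+y)/(2h)$ and its jumps are upward. Hence $N\le1$.

Both $\psi$ and $\lambda\dot\psi$ are positive and increasing, so they are bounded near the center. Therefore $J=r^2\lambda\dot\psi-2hrN\psi\to0$ as $r\to0$, and we conclude that

$$
u\ge2h\quad\text{everywhere}.\tag{32}
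$$

Since $J\to-6\chi$ at infinity, integrating (31) also gives the sum rule

$$
\chi=-\frac13\int(\rho-p_r)\,r^2fN\,dV.\tag{33}
$$

Here $dV$ is proper volume, and shells are included in $\rho$. In the Newtonian limit, $-2\chi$ is the moment of inertia.

Equation (33) fixes the sign of $\chi$, but gives no gap, because matter with $p_r=\rho$ does not contribute. The worst case in (22) is the stress of a static scalar field, $p_r=-p_t=\rho$. This suggests defining $U$ on $[w_0,0]$ by the curve

$$
\frac{ds}{d\tau}=1-sU+s^2,\qquad \frac{dU}{d\tau}=2+sU-U^2,\tag{34}
$$

which starts at $(w_0,u_0)$ with $dU/d\tau=0$.

While $s\le0$ and $U>0$, we have $ds/d\tau\ge1$. Differentiating the second equation, as in (27), shows that $U$ increases strictly. In particular $U<\sqrt2$, and the curve reaches $s=0$. Along it (see the Appendix),

$$
3U^2-4sU-4=u_0^2\,\big[(U-s)^2-1\big]>0.\tag{35}
$$

The positive root in $U$ of the left side is $2\eta(s)$, so $U>2\eta(s)$. Thus $\Phi=1-sU+s^2\ge F$ for $s\le0$. At $s=0$, Eq. (35) gives

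$$
U(0)^2=\frac{4-u_0^2}{3-u_0^2}=\frac{33+3\sqrt5}{29}.\tag{36}
$$

For $s\ge0$, we continue $U$ by the Schwarzschild solution of (10) that equals $U(0)$ at $r=3M$. It starts with $\dot u>0$ and so increases to $2$, by the differential equation in (27). The resulting function has all the properties required in (24).

By (21) and (22), $\dot s\le F\le\Phi$ except possibly where $p_r>0$ and $w<0$. There $s=w$. If also $u<U(s)$, then (32) gives $2h<U$, and

$$
\dot s=1-2hs+s^2-(a+q)\le1-sU+s^2=\Phi(s).
$$

So (25) applies. By (12), $\chi$ is at most the value of (15) at $r=3M$ with

$$
\alpha=\alpha_1=\sqrt{\frac{99+9\sqrt5}{29}}-2\approx0.02676.
$$

We have shown that *every object obeying the DEC satisfies*

$$
\boxed{\ \chi\le-\frac{27\,\alpha_1M^3}{18+2\alpha_1\left(\frac{81}8\ln3-9\right)}\approx-0.0399M^3<-\frac{M^3}{26}.\ }\tag{37}
$$

The table collects the dipole bounds, rounded toward zero. The first four rows extend to all multipoles through (17) and (28).

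| Class of objects | $M_0$ in (28) | Upper bound on $\chi/M^3$ | Shown to be optimal |
|---|---|---|---|
| WEC, no light ring | $2/3$ | $-0.609$ | yes |
| DEC, $p_r=0$, no shells | $4/5$ | $-0.322$ | yes |
| $p_r,p_t\ge0$ and $p_r+2p_t\le\rho$ | $8/9$ | $-0.184$ | no |
| $0\le p_r,p_t\le\rho$ | $(2+2\sqrt2)/5$ | $-0.069$ | no |
| DEC | – | $-0.039$ | no |

## VI. Covariant expression of the master equation

The need for either a current or a modified exterior persists beyond the test-field approximation. Consider a static axisymmetric Einstein–Maxwell solution with uncharged, current-free matter and a hypersurface-orthogonal axial Killing vector $\xi$. Let $X=\xi^\mu\xi_\mu$, and let the potential be $A\,d\varphi$, with $A=0$ on the axis. The Maxwell equation and the $\xi\xi$ component of the Einstein equations are

$$
\nabla^\mu\Big(\frac{\nabla_\mu A}{X}\Big)=0,\qquad \Box\ln X=-\frac{2|\nabla A|^2}{X}-2S.\tag{38}
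$$

Here $S=4\pi(\rho+p_\varphi-p_1-p_2)$, where $p_1$ and $p_2$ are the meridional pressures of the matter. In spherical symmetry $S=4\pi(\rho-p_r)$.

Define $b=2A/(X+A^2)$, which reduces to $Bf$ for a weak dipole field. Then

$$
\frac{(X+A^2)^2}{X}\nabla b=2\Big[\nabla A-A\nabla\ln X-\frac{A^2}X\nabla A\Big].
$$

This is the current associated with the Harrison symmetry of the electrovacuum equations [18]. Taking its divergence with (38), we obtain

$$
\nabla^\mu\Big[\frac{(X+A^2)^2}{X}\nabla_\mu b\Big]=2S\,(X+A^2)\,b.\tag{39}
$$

Ernst's magnetized black hole [19] has $b\equiv B\ne0$. Suppose that it is the exterior of a regular horizonless body with $S\ge0$ and no surface layer. Multiply (39) by $Nb$, where $N$ is the lapse, and integrate over a compact region of a static slice that contains the body. The boundary term vanishes, and the axis contributes nothing because $b$ is regular there. This leaves

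$$
\int N\Big[\frac{(X+A^2)^2}{X}|\nabla b|^2+2S(X+A^2)b^2\Big]dV=0.
$$

Hence $b\equiv B$ and $S\equiv0$. The exact magnetized stars of [20, 21] have this exterior and carry a current proportional to $\rho-p_r$. Equation (39) shows that, for $S\ge0$ and $S\not\equiv0$, no construction with this exterior can avoid currents.

## VII. Discussion and conclusions

We have studied the static magnetic response of horizonless objects whose matter acts on the field only through gravity. Our conclusions are the following.

- JMN-1 admits a unique finite-energy field that is uniform at infinity and has no currents. It is continuous at the matching surface, and its induced moment (18) opposes the applied field.
- Under the WEC and (23), JMN-1 has the weakest response, in every multipole, among all objects with the same mass and the same lower bound on $w$. It is the only extremizer up to conformal rescaling.
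- Under the WEC, an object whose dipole polarizability is at least the value (19) must have a light ring.
- Under the DEC, no object has a dipole polarizability within $M^3/26$ of the black hole value. The WEC alone gives no gap, since (18) tends to zero as $M_0\to1$ at fixed $M$.

We have not found the optimal constant for the DEC. A thin shell with flat interior and $2M/r=24/25$ has $P=\sigma$ and $\alpha=8$, so (15) gives $\chi\approx-0.292M^3$. The optimal gap therefore lies between $0.039M^3$ and $0.293M^3$.

The assumption of vacuum permeability is essential. A JMN-1 interior with constant relative permeability $1+\alpha/2$ has $\chi=0$, and carries exactly the field of [4] with no free current. Rotating bodies and matter distributions without an outer edge, such as those of [6], are not covered by the bounds.

## Appendix: Checking the field equations and the first integral

Let $\kappa=\dot N/N=h-w$. The Einstein equations for (3) are

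$$
a=1-(rh^2)',\qquad y=h^2\Big(1+\frac{2rN'}N\Big)-1,\qquad \frac q{r^2}=\frac hN(hN')'+\frac{h^2N'}{rN}+\frac{hh'}r.
$$

With $d/dz=rh\,d/dr$, they become

$$
a=1-h^2-2\dot h,\qquad y=h^2+2h\kappa-1,\qquad q=\dot\kappa+\kappa^2+\dot h.
$$

The first two are the first two equations of (5). The third gives $\dot w=\dot h-\dot\kappa=2\dot h+\kappa^2-q$, which is the last equation of (5).

For (35), put $E=3U^2-4sU-4$ and $Q=(U-s)^2-1$. Along (34),

$$
\frac{dE}{d\tau}=(6U-4s)(2+sU-U^2)-4U(1-sU+s^2)=-2(U-s)E,
$$

$$
\frac{dQ}{d\tau}=2(U-s)\big[1-(U-s)^2\big]=-2(U-s)Q.
$$

Initially $U-s=2/u_0$, so $E=4-u_0^2=u_0^2Q>0$. Since $E$ and $Q$ obey the same linear equation, $E=u_0^2Q>0$ along the whole curve.
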